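\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Lifts of supersingular abelian varieties via period matrices]{Lifts of supersingular abelian varieties\\ via period matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lam and Oswal on lifts over the Witt vectors. Every supersingular abelian surface has a lift isogenous to the square of an elliptic curve, and every supersingular threefold has one isogenous to a product of elliptic curves, but for infinitely many threefolds this product cannot be a cube. We find the lifts by perturbing a triangular matrix. The last assertion follows from a bound on the $a$-number which holds in every dimension.
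\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An abelian variety $A_0$ over $\overline{\F}_p$ has many endomorphisms, and it is a classical problem to decide how many of them can be kept in a lift to characteristic zero. By Honda--Tate theory \cite{honda}, some member of the isogeny class of $A_0$ has a lift with complex multiplication. Oort \cite{oort} showed that $A_0$ itself need not have one. Kisin, Lam, Shankar and Srinivasan \cite{klss} proved that in the supersingular case such a lift exists for only finitely many $A_0$ of each dimension.

Lam and Oswal \cite{lo} asked how small the Mumford--Tate group of a lift can nevertheless be made, and proved the following theorem.\footnote{See Theorems 1.2 and 4.8 of \cite{lo}. All numbered references to that paper, and all comparisons with it, concern the arXiv version.} Here $p$ is odd, and a \emph{lift} of $A_0$ is an abelian scheme over $W=W(\overline{\F}_p)$ with special fibre $A_0$. The elliptic curves and isogenies in the statement are also over $W$.

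\begin{thm}[Lam--Oswal]\label{thm:main}\hfill
\begin{enumerate}
\item Each supersingular abelian surface over $\overline{\F}_p$ has a lift isogenous to $\cE^2$, for some elliptic curve $\cE$.
\item Each supersingular abelian threefold over $\overline{\F}_p$ has a lift isogenous to $\cE\times\cE'\times\cE''$, for some elliptic curves $\cE,\cE',\cE''$.
\item Infinitely many pairwise non-isomorphic supersingular abelian threefolds over $\overline{\F}_p$ have no lift isogenous to $\cE^3$, for any elliptic curve $\cE$.
\end{enumerate}
\end{thm}

The proof in \cite{lo} starts from normal forms for Frobenius and Verschiebung. For (1) and (2), explicit filtrations and isogenies are built from solutions of Artin--Schreier and quadratic equations. For (3), a lift is shown to impose a relation on the parameters of some normal form, and an analysis of eighteen semilinear equations then controls the ambiguity in these parameters. The purpose of this note is to give a proof which needs none of these computations. We deduce (3) from the following obstruction, in which $a(A_0)=\dim\Hom(\alpha_p,A_0)$.

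\begin{thm}\label{thm:anumber}
Let $A_0$ be a supersingular abelian variety of dimension $g$ over $\overline{\F}_p$. If $A_0$ has a lift isogenous to the $g$-th power of an elliptic curve, then $a(A_0)\geq g/2$.
\end{thm}

\begin{rmk}
The $a$-number equals $1$ on a dense open subset of the supersingular locus in the moduli space of principally polarized abelian varieties \cite[\S4.9]{lioort}. So for every $g\geq3$, a general point of this locus has no lift isogenous to a power of an elliptic curve. This confirms the second expectation in \cite[Remark 1.4]{lo}. We do not address the first, that part (2) extends to all dimensions.
\end{rmk}

Let us outline the argument. Lifts of $A_0$ correspond to certain subspaces of its rational Dieudonn\'e module, and we work with those which are graphs of $g\times g$ matrices. These \emph{period matrices} form a $p$-adically open set, which in suitable coordinates contains a strictly upper triangular matrix. For (1) and (2) it is therefore enough to \emph{approximate} such a matrix by period matrices of products of elliptic curves, transformed by isogenies. This takes one matrix identity in each case. For Theorem~\ref{thm:anumber}, we show that a lift isogenous to a power forces the square of Frobenius to vanish on $H^1(A_0,\mathcal{O}_{A_0})$.

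Two preliminary steps follow \cite{lo}: the passage from Dieudonn\'e modules to abelian schemes \cite[Proposition 2.1]{lo}, and the use of a flag with quotients of rank two \cite[Lemma 3.2, Proposition 3.3]{lo}. We prove the versions that we need. Our admissible subspaces are Fontaine's Honda systems \cite{fontaine} with $p$ inverted, and the openness just mentioned is an elementary form of the \'etaleness of the period map \cite[Chapter 5]{rz}. The examples with $a$-number one come from a construction which goes back to Oda and Oort \cite{odaoort}.

\subsection{Notations}
We write $k=\overline{\F}_p$ and $K=W[1/p]$. The Frobenius automorphism $\sigma$ of $K$ acts entrywise on vectors and matrices, and $\Q_{p^2}\subset K$ is the fixed field of $\sigma^2$. We write $\D(A_0)$ for the contravariant Dieudonn\'e module, with its $\sigma$-linear operator $F$ and $\sigma^{-1}$-linear operator $V$. If $\D=\D(A_0)$, then $a(A_0)=\dim_k\D/(F\D+V\D)$.

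\section{Reduction to subspaces of an isocrystal}\label{sec:reduction}

Fix a supersingular elliptic curve $E_0$ over $k$. Whichever curve is chosen, $\D_0=\D(E_0)$ has a basis $e,f$ with
\[
Fe=Ve=f,\qquad Ff=Vf=pe.
\]
Put $N_0=\D_0[1/p]$ and $N=N_0^g$. An \emph{automorphism} of $N$ is a $K$-linear bijection commuting with $F$, and hence with $V=pF^{-1}$. A \emph{Dieudonn\'e lattice} is a $W$-lattice $\D\subset N$ stable under $F$ and $V$. For such a lattice, $\D/F\D$ and $\D/V\D$ have dimension $g$ over $k$.

Let $A_0$ be supersingular of dimension $g$, that is, isogenous to $E_0^g$. We use three standard facts. For the first two, see \cite{lioort} or the exposition \cite{yu}.

\begin{enumerate}
\item[(A)] The module $\D(A_0)$ is isomorphic to a Dieudonn\'e lattice in $N$, and every Dieudonn\'e lattice arises in this way from some supersingular $A_0$.
\item[(B)] The space of $K$-linear maps $N\to\D(A_0)[1/p]$ commuting with $F$ is $\Hom(A_0,E_0^g)\otimes\Q_p$. (This reduces to the case $A_0=E_0$, where both sides are quaternion algebras over $\Q_p$.)
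\item[(C)] Formal abelian schemes over $W$ lifting $A_0$ correspond to direct summands $\Fil$ of $\D=\D(A_0)$ with $\Fil+p\D=V\D$. A homomorphism of special fibres lifts if and only if it respects these summands. This is the theory of Serre--Tate and Grothendieck--Messing \cite[Theorem 1.2.1]{katz}, \cite[Chapter V, Theorem 1.6]{messing}.
\end{enumerate}

Call a $K$-subspace $L\subset\D[1/p]$ \emph{admissible} for $\D$ if it has a basis $v_1,\dots,v_g$ which lies in $\D$ and reduces to a basis of $\D/F\D$. Such vectors are independent modulo $p\D$, so they form a $W$-basis of $L\cap\D$.

Since $V$ induces a bijection $\D/F\D\to V\D/p\D$, the rule $\Fil=VL\cap\D$ matches admissible subspaces with the summands in (C). Thus (C) remains true with admissible subspaces in place of summands. For example, the admissible lines for $\D_0$ are
\[
\ell_t=K(e+tf),\qquad t\in W.
\]
The formal lift of $E_0$ given by $\ell_t$ is algebraizable, because its zero section is an ample divisor. We call the resulting elliptic curve $\cE_t$.

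\begin{prop}\label{prop:reduction}
Identify $\D(A_0)$ with a Dieudonn\'e lattice $\D\subset N$. Let $t_1,\dots,t_g\in W$, and let $\gamma$ be an automorphism of $N$ such that $\gamma(\ell_{t_1}\oplus\dots\oplus\ell_{t_g})$ is admissible for $\D$. Then $A_0$ has a lift isogenous to $\cE_{t_1}\times\dots\times\cE_{t_g}$.
\end{prop}

\begin{proof}
The hypothesis on $\gamma$ is $p$-adically open, since the vectors $v_i$ in the definition of admissibility may be changed by elements of $p\D$. It is also unaffected by scaling $\gamma$. By (B) and the density of $\Q$ in $\Q_p$, we may therefore assume that $\gamma$ is induced by an isogeny $A_0\to E_0^g$. By (C), this isogeny lifts to a homomorphism from a formal lift $\mathfrak{A}$ of $A_0$ to the completion of $\prod\cE_{t_i}$. An ample line bundle on $\prod\cE_{t_i}$ pulls back to a line bundle on $\mathfrak{A}$ which is ample on $A_0$. Hence $\mathfrak{A}$ and the homomorphism are algebraizable \cite[5.4.5, 5.4.1]{ega}. The resulting homomorphism is an isogeny, as it is one on the special fibre.
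\end{proof}

\section{Explicit period matrices}

\subsection{Bases of Dieudonn\'e lattices}
We begin in rank two.

\begin{lem}\label{lem:ranktwo}\hfill
\begin{enumerate}
\item Let $v\in\D_0\setminus F\D_0$. Then $\{v,Fv\}$ and $\{v,Vv\}$ are bases of $\D_0$, and $Fv=sv+V(uv)$ for some $s\in pW$ and $u\in W^\times$.
\item Every Dieudonn\'e lattice $\D\subset N_0$ is carried onto $\D_0$ by an automorphism of $N_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $e$ in $v$ is a unit, so $Fv$ and $Vv$ are both congruent modulo $p$ to unit multiples of $f$. This gives (1). For (2), let $\Pi$ be the automorphism $e\mapsto f$, $f\mapsto pe$. Choose $n\in\Z$ such that $\Pi^n\D$ is contained in $\D_0$ but not in $\Pi\D_0=F\D_0$. Then $\Pi^n\D=\D_0$ by (1).
\end{proof}

Now let $\D\subset N=N_0^g$ be a Dieudonn\'e lattice, and let $\D^{(i)}$ be its intersection with the sum of the first $i$ factors. The $i$-th projection identifies $\D^{(i)}/\D^{(i-1)}$ with a Dieudonn\'e lattice $G_i\subset N_0$. Applying the lemma to each $G_i$ gives the following.

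\begin{cor}\label{cor:basis}
For $1\leq i\leq g$, let $v_i\in\D^{(i)}$ have image in $G_i\setminus FG_i$. Then $\{v_i,Fv_i\}_{i}$ and $\{v_i,Vv_i\}_{i}$ are both $W$-bases of $\D$. \qed
\end{cor}

\subsection{Period matrices}
For a column vector $\xi\in K^g$ and $v\in N_0$, write $\xi v=(\xi_1v,\dots,\xi_gv)\in N$. Every element of $N$ is uniquely of the form $\xi e+\eta f$, and
\begin{equation}\label{eq:F}
F(\xi e+\eta f)=p\sigma(\eta)e+\sigma(\xi)f.
\end{equation}
For a matrix $Z\in M_g(K)$ and a Dieudonn\'e lattice $\D\subset N$, set
\[
L(Z)=\{\xi e+(Z\xi)f:\xi\in K^g\},\qquad
U(\D)=\{Z: L(Z)\text{ is admissible for }\D\}.
\]

\begin{prop}\label{prop:periods}
We can identify $\D(A_0)$ with a Dieudonn\'e lattice $\D\subset N$ so that $U=U(\D)$ has the following properties.
\begin{enumerate}
\item $U$ contains a strictly upper triangular matrix.
\item $U$ is open in $M_g(K)$.
\item If $U$ contains $\sigma(P)\diag(t_1,\dots,t_g)P^{-1}$, where $P\in\GL_g(\Q_{p^2})$ and $t_i\in W$, then $A_0$ has a lift isogenous to $\cE_{t_1}\times\dots\times\cE_{t_g}$.
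\end{enumerate}
\end{prop}

\begin{proof}
(1) Start with any identification. By applying Lemma~\ref{lem:ranktwo}(2) in each factor of $N$, we arrange that $G_i=\D_0$ for all $i$. Choose $v_i\in\D^{(i)}$ with image $e$ in $G_i$. By Corollary~\ref{cor:basis}, the $v_i$ span the $g$-dimensional space $\D/F\D$, so their $K$-span is admissible. Write $v_i=\xi^{(i)}e+\eta^{(i)}f$. The matrix $X$ with columns $\xi^{(i)}$ is unipotent upper triangular, and the matrix $Y$ with columns $\eta^{(i)}$ is strictly upper triangular. The span of the $v_i$ is $L(YX^{-1})$, and $YX^{-1}$ is strictly upper triangular.

(2) Let $Z\in U$, and choose a basis $\xi^{(i)}e+(Z\xi^{(i)})f$ of $L(Z)$ as in the definition of admissibility. A small change in $Z$ changes these vectors by elements of $p\D$.

(3) Define $\gamma(\xi e+\eta f)=(P\xi)e+(\sigma(P)\eta)f$. Since $\sigma^2(P)=P$, formula \eqref{eq:F} shows that $\gamma$ is an automorphism of $N$. It carries $L(Z)$ to $L(\sigma(P)ZP^{-1})$ for every $Z$. As $L(\diag(t_1,\dots,t_g))=\ell_{t_1}\oplus\dots\oplus\ell_{t_g}$, Proposition~\ref{prop:reduction} applies.
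\end{proof}

\section{Computations}

In the next two subsections, $U$ is the set given by Proposition~\ref{prop:periods}. We put $c=p^{-n}\sqrt{d}\in\Q_{p^2}$, where $d\in\Z_p^\times$ is a fixed non-square and $n$ is a large integer to be chosen. Note that $\sigma(c)=-c$.

\subsection{Lifting surfaces}
Let $g=2$, and take $Z=\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)\in U$. With $P=\left(\begin{smallmatrix}1&-c\\0&1\end{smallmatrix}\right)$ and $t=x/(2c)$, we have
\[
\sigma(P)\begin{pmatrix}t&0\\0&t\end{pmatrix}P^{-1}
=\begin{pmatrix}t&2ct\\0&t\end{pmatrix}=Z+tI.
\]
As $n\to\infty$ we have $t\to0$. So for large $n$, both $t\in W$ and $Z+tI\in U$. By Proposition~\ref{prop:periods}(3), $A_0$ has a lift isogenous to $\cE_t^2$. This proves Theorem~\ref{thm:main}(1). \qed

\subsection{Lifting threefolds}
Let $g=3$. Take a strictly upper triangular $Z\in U$, and write
\[
Z=\begin{pmatrix}0&x&z\\0&0&y\\0&0&0\end{pmatrix},\qquad
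P=\begin{pmatrix}1&-c&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
J_\epsilon=\begin{pmatrix}0&1&0\\0&\epsilon&1\\0&0&-\epsilon\end{pmatrix}.
\]
Put $t=(x-y)/(2c)$ and $w=z-cy$, and let $q(T)=t+yT+wT^2$. Then
\[
\sigma(P)\,q(J_0)\,P^{-1}
=\begin{pmatrix}t&y+2ct&w+cy\\0&t&y\\0&0&t\end{pmatrix}=Z+tI.
\]
Fix $n$ so large that $t\in W$ and $Z+tI\in U$. This fixes $P$ and $q$. By continuity, for all sufficiently small $\epsilon\in\Q_p^\times$ we have
\[
\sigma(P)\,q(J_\epsilon)\,P^{-1}\in U\qquad\text{and}\qquad q(0),\,q(\epsilon),\,q(-\epsilon)\in W.
\]
The matrix $J_\epsilon$ has entries in $\Q_p$ and three distinct eigenvalues in $\Q_p$, so $J_\epsilon=R\diag(0,\epsilon,-\epsilon)R^{-1}$ with $R\in\GL_3(\Q_p)$. Since $\sigma(R)=R$, we obtain
\[
\sigma(PR)\diag\bigl(q(0),q(\epsilon),q(-\epsilon)\bigr)(PR)^{-1}\in U.
\]
By Proposition~\ref{prop:periods}(3), $A_0$ has a lift isogenous to $\cE_{q(0)}\times\cE_{q(\epsilon)}\times\cE_{q(-\epsilon)}$. This proves Theorem~\ref{thm:main}(2). \qed

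\subsection{An obstruction to lifts isogenous to powers}
We first bound the $a$-number, and then construct varieties which violate the bound.

\begin{proof}[Proof of Theorem~\ref{thm:anumber}]
Suppose that $A_0$ has a lift isogenous to $\cE^g$. The special fibre of $\cE$ is supersingular, and we take it as $E_0$. Then $\cE$ corresponds to a line $Kv$ with $v\in\D_0\setminus F\D_0$. The isogeny identifies $\D(A_0)$ with a Dieudonn\'e lattice $\D\subset N$ for which
\[
L=\{\xi v:\xi\in K^g\}
\]
is admissible. Put $\Lambda=L\cap\D$, so that $\Lambda/p\Lambda\cong\D/F\D$. We claim that
\begin{equation}\label{eq:split}
\D=\Lambda\oplus V\Lambda.
\end{equation}
Indeed, $\Lambda^{(i)}=L\cap\D^{(i)}$ is a direct summand of $\Lambda$ of rank $i$, so the map $\Lambda^{(i)}/p\Lambda^{(i)}\to\D/F\D$ is injective. This map factors through $\D^{(i)}/F\D^{(i)}$, which has dimension $i$. Hence $\Lambda^{(i)}$ surjects onto $\D^{(i)}/F\D^{(i)}$, and so onto $G_i/FG_i$. We can therefore choose the vectors $v_i$ of Corollary~\ref{cor:basis} inside $\Lambda$. This gives $\D=\Lambda+V\Lambda$, and the sum is direct by comparing ranks.

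Now write $Fv=sv+V(uv)$ with $s\in pW$ and $u\in W^\times$, as in Lemma~\ref{lem:ranktwo}. For any $\xi v\in\Lambda$, the element
\[
F(\xi v)=s\sigma(\xi)v+V\bigl(u\sigma^2(\xi)v\bigr)
\]
lies in $\D$, and its two terms lie in $L$ and $VL$. By \eqref{eq:split}, it follows that
\[
s\sigma(\xi)v\in\Lambda,\qquad \sigma^2(\xi)v\in\Lambda,\qquad
F(\xi v)\equiv s\sigma(\xi)v\pmod{V\D}.
\]
Applying the congruence twice, and using $p\Lambda\subset V\D$, we get
\[
F^2(\xi v)\equiv s\sigma(s)\cdot\sigma^2(\xi)v\equiv0\pmod{V\D}.
\]
Since $\Lambda$ surjects onto the $g$-dimensional space $\D/V\D$, we conclude that $F^2=0$ on this space. The rank of $F$ on it is thus at most $g/2$, and its cokernel $\D/(F\D+V\D)$ has dimension at least $g/2$.
\end{proof}

The next lemma is well known (see \cite{odaoort,lioort}), and we include a proof for completeness.

\begin{lem}\label{lem:examples}
For each $g\geq2$, there are infinitely many isomorphism classes of supersingular abelian varieties over $k$ with dimension $g$ and $a$-number $1$.
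\end{lem}

\begin{proof}
Let $\xi\in W^g$ be such that the coordinates of its reduction $\bar\xi\in k^g$ are linearly independent over $\F_{p^2}$. This excludes only finitely many hyperplanes of $k^g$, so infinitely many lines $k\bar\xi$ occur. Let $\D_\xi\subset\D_0^g$ be the submodule generated by $\xi e$ under $W$, $F$ and $V$. Its image in $\D_0^g/F\D_0^g=k^g$ is the line $k\bar\xi$, and $\D_\xi/(F\D_\xi+V\D_\xi)$ is one-dimensional, spanned by $\xi e$.

By \eqref{eq:F}, the operator $\tau=F^2/p$ acts on $N$ by applying $\sigma^2$ to all coordinates. The vectors $\xi,\sigma^2(\xi),\dots,\sigma^{2g-2}(\xi)$ form a basis of $W^g$: modulo $p$, their determinant is the Moore determinant of $g$ elements independent over $\F_{p^2}$, which is nonzero \cite[\S1.3]{goss}. Therefore
\begin{equation}\label{eq:hull}
\sum_{j\geq0}\tau^j\D_\xi=\D_0^g.
\end{equation}
As $\D_\xi[1/p]$ is stable under $\tau$, it equals $N$. By (A), $\D_\xi$ is the Dieudonn\'e module of a supersingular abelian variety, whose $a$-number is $1$.

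An isomorphism $\D_\xi\to\D_\eta$ between two such modules extends to an automorphism of $N$. This commutes with $\tau$, and so preserves $\D_0^g$ by \eqref{eq:hull}. The induced automorphism of $k^g$ commutes with $\sigma^2$, so it lies in the finite group $\GL_g(\F_{p^2})$, and it carries $k\bar\xi$ to $k\bar\eta$. Each isomorphism class thus accounts for only finitely many lines.
\end{proof}

Lemma~\ref{lem:examples} provides infinitely many supersingular threefolds with $a$-number $1<3/2$. By Theorem~\ref{thm:anumber}, none of them has a lift isogenous to the cube of an elliptic curve. This proves Theorem~\ref{thm:main}(3). \qed

\end{document}
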